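# Regular spots beyond the Benjamin–Feir threshold in the subcritical Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomeau and Le Berre proposed that a localized spot of the subcritical complex Ginzburg–Landau equation fills with phase turbulence, without added noise, once the Benjamin–Feir threshold is crossed. We study the spot itself, fronts included, and prove that this criterion fails. For an open set of coefficients of the cubic–quintic equation, the laminar state is stable and every plane wave is unstable. Nevertheless an open set of localized initial data converges, uniformly in space and exponentially in time, to expanding spots with a regular interior. The fronts select a small wavenumber $k$, which imposes an inflow condition on the Kuramoto–Sivashinsky equation for the phase. Regular spots persist to a distance of order at least $k^{2/3}$ beyond threshold. The main step is an analytical proof of the spectral stability of the van Saarloos–Hohenberg front far from the variational limit. We also show that a large regular spot amplifies arbitrarily small disturbances to a fixed size.

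## I. Outline

A spot is a finite domain of bifurcated flow that grows into laminar flow. Pomeau and Le Berre [1] asked whether its interior is turbulent or regular. They found the Benjamin–Feir threshold of the uniform oscillation and formally derived a Kuramoto–Sivashinsky (KS) equation for its phase. They concluded that beyond this threshold the amplitude equation produces the fluctuations by itself.

The interior of a spot, however, is not the uniform oscillation. Each front leaves a wave of definite wavenumber behind it. If the two group velocities point inward, the waves meet at a sink, which absorbs perturbations. The perturbations emitted by a relaxing front decay exponentially in time, while their amplification on the way to the sink grows exponentially with the size of the spot. We show that the decay can win.

We first describe the fronts and state the result. We then prove the stability of the front, construct a stable sink from the phase equation, and join the three pieces.

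Several ingredients are known. The exact front is due to van Saarloos and Hohenberg [2], who also noted that its wake may be unstable. The importance of convective instability for defects and for noise amplification was recognized by Aranson et al. [3] and Deissler [4]. Exponential weights go back to Sattinger [5], and the gluing of separating waves to Fife and McLeod and to Wright [6].

Among rigorous results, van Baalen [7] justified the KS equation for the cubic equation in a periodic box, where there are no spots. Kapitula [8] studied the stability of fronts near the real equation. Beyn and Döding [9] proved nonlinear stability of Ginzburg–Landau fronts, assuming a stable wake and the absence of unstable eigenvalues. Stable wave trains are also required in the theory of weak sinks [10] and in recent work on pushed fronts [11]. Closest to our situation, Garénaux and Hilder [12] proved *linear* convective stability of two fronts joined through an unstable constant state.

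What is new here is a nonlinear result for a complete spot, valid for all time, with an unstable interior and no unverified spectral hypothesis. Besides standard theory of parabolic equations and exponential dichotomies [13], we use the existence [14] and linear stability [15] of the shock of the fourth-order Burgers equation, recalled in Section II C.

## II. From Landau's equation to the spot: regular vs turbulent interior

### A. Plane waves and fronts

The quintic equation of [1] is

$$A_t=\delta A+(1+i\beta)|A|^2A-(1+i\gamma)|A|^4A+(1+i\alpha)A_{xx}. \tag{1}$$

It is bistable for $-1/4<\delta<0$. We use the unscaled form

$$A_t=DA_{xx}+F(|A|^2)A,\qquad D=1+i\alpha,\quad N=1+\alpha^2, \tag{2}$$

where $F(I)=f+ig=F_0+F_1I+F_2I^2$ and $\operatorname{Re}F_1>0>\operatorname{Re}F_2$. A rescaling and a uniform rotation of the phase give (1), with

$$\delta=-\frac{\operatorname{Re}F_0\operatorname{Re}F_2}{(\operatorname{Re}F_1)^2},\qquad \beta=\frac{\operatorname{Im}F_1}{\operatorname{Re}F_1},\qquad \gamma=\frac{\operatorname{Im}F_2}{\operatorname{Re}F_2}.$$

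It is convenient to label the equation by its front [2]. Put

$$m=1-iB,\qquad J=\tfrac12(1+\tanh\xi),\qquad \Theta(\xi)=J^{m/2},$$

so that $\Theta'=m(1-J)\Theta$. Then $e^{ikx}\Theta(x+ct)$ solves (2) if

$$F(I)=cm(1-I)-D\left[(ik+m(1-I))^2-2mI(1-I)\right]. \tag{3}$$

For $c>0$, the wave $e^{ikx}$ invades the laminar state lying to its left.

We work near the point $O$ defined by $\alpha=B=\sqrt3$, $c=4$, $k=0$. There $Dm=4$ and $F=12(1-i/\sqrt3)I(1-I)$, so $\delta=0$ and $\beta=\gamma=-1/\sqrt3$.

No generality is lost in (3), because $(\alpha,B,c,k)\mapsto(\alpha,\gamma,\delta,\beta)$ is a local diffeomorphism at $O$. Indeed, $F_2=-Dm(m+2)$ depends only on $\alpha$ and $B$, and $\partial_B\gamma\neq0$. At $\alpha=B=\sqrt3$ we have

$$\operatorname{Re}F_0=c-4+k^2,\qquad F_1=(8-c)m+8+8ik.$$

Hence $\partial_c\delta=1/12$, $\partial_k\delta=0$ and $\partial_k\beta=2/3$ at $O$, and the Jacobian is triangular and invertible.

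#### 1. Benjamin–Feir instability

Define $b+i\Gamma=2F'(1)/D$. Equation (3) gives

$$b=\frac{2c(\alpha B-1)}N+4kB-4,\qquad f'+\alpha g'=N\left[\frac b2+2(3-B^2)(1-I)\right]. \tag{4}$$

At $O$ we have $b=0$ and $\Gamma=8\sqrt3$. From now on the independent parameters are $(\alpha,B,k,b)$.

A plane wave of intensity $I>0$ and wavenumber $K$ exists when $f(I)=K^2$. Multiply it by $1+w$, with $w=s+i\varphi$, and linearize. In all spectral problems, $s$ and $\varphi$ are treated as two components and then complexified. Perturbations proportional to $e^{\lambda t+\zeta x}$ satisfy

$$\Delta(\lambda,\zeta)\equiv\Big(\zeta^2-\frac\lambda N\Big)\Big(\zeta^2-\frac\lambda N+b_I\Big)+\Big(2K\zeta+\frac{\alpha\lambda}N\Big)\Big(2K\zeta+\frac{\alpha\lambda}N+\Gamma_I\Big)=0, \tag{5}$$

where $b_I+i\Gamma_I=2IF'(I)/D$.

Set $\zeta=iq$ and $\lambda=\lambda'-2i\alpha Kq$. The two roots $\lambda'$ have a real sum, and their product has real part $Nq^4-(Nb_I+4K^2)q^2$. When this is negative, their real parts have opposite signs. The wave is therefore unstable if

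$$2I(f'+\alpha g')+4K^2>0. \tag{6}$$

For $K=0$ this is the criterion of [1].

Since $f(1)=k^2$ and $f'(1)$ is close to $-12$, every plane wave has $I\le1+O(k^2)$. By (4) and (6), *all plane waves are unstable* when $B<\sqrt3$, $b>k>0$ and $k$ is small.

#### 2. The regular spot

For $k=b=0$ and $B=\sqrt3$, one finds

$$\operatorname{Re}F_0=\frac{4\alpha(\sqrt3-\alpha)}{\sqrt3\,\alpha-1},$$

which is negative for $\alpha>\sqrt3$. We can thus fix an open disc $\Omega$ in the $(\alpha,B)$ plane on whose closure $B<\sqrt3$, and $\delta<0$ when $k=b=0$. We take $\Omega$ close enough to $(\sqrt3,\sqrt3)$ for the conclusion of Section II B to apply. Set

$$\epsilon=(2\Gamma k)^{1/3},\qquad \mu=b/\epsilon^2,\qquad \nu=\epsilon/4.$$

Let $\mathcal X$ be the space of continuous functions with $\cosh(\nu x)v(x)\to0$ at infinity, with norm $\|v\|=\sup\cosh(\nu x)|v(x)|$.

**Main result.** *There are $k_0,\mu_0>0$ such that the following holds whenever*

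$$(\alpha,B)\in\Omega,\qquad 0<k<k_0,\qquad |b|<\mu_0(2\Gamma k)^{2/3}. \tag{7}$$

*One has $-1/4<\delta<0$. Equation (2) has a stationary solution $S$, the sink, with $|S|=1+O(\epsilon^4)$ and*

$$S(x)=e^{i(\theta_\pm-k|x|)}+O(e^{-\epsilon|x|/3})\qquad(x\to\pm\infty). \tag{8}$$

*For $p=(\theta,x_0,x_-,x_+)$, define*

$$\Psi_p(x)=e^{i\theta}S(x-x_0)\,\Theta(x-x_-)\,\Theta(x_+-x),\qquad p(t)=(\theta,x_0,x_--ct,x_++ct).$$

*There are $\ell_0,\eta,a,C>0$, depending on the coefficients, with this property. If $\ell\ge\ell_0$, $A(\cdot,0)\in\mathcal X$ and $\|A(\cdot,0)-\Psi_{(0,0,-\ell,\ell)}\|<\eta$, then the solution exists for all $t\geq0$ and, for some $p_*$,*

$$\sup_x|A(x,t)-\Psi_{p_*(t)}(x)|\le Ce^{-at}. \tag{9}$$

These data include smooth functions of compact support. The part of (7) with $b>k$ is a nonempty open set of coefficients $(\delta,\alpha,\beta,\gamma)$ on which every plane wave is unstable.

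### B. Perturbations of the front

Write $A=e^{ikx}(\Theta+v)$ in the frame $\xi=x+ct$, and let $L_f$ be the linearized operator for $v$. Its kernel contains $i\Theta$ and $\Theta'$. Let $\mathcal Y_\nu$ be the space of continuous $v$ with $e^{-\nu\xi}v\to0$ at both ends, with the weighted supremum norm.

We begin at the point $O$, in the space $\mathcal Y_{1/2}$. Put

$$v=\Theta w,\qquad z=\tanh\xi,\qquad j=1+z,\qquad \rho=\operatorname{sech}\xi=2|\Theta|^2e^{-\xi}.$$

Thus $z'=1-z^2$ and $\rho'=-z\rho$. The linearized equation is

$$w_t=Dw''-4zw'-12(1-i/\sqrt3)\,zj\operatorname{Re}w.$$

In terms of $s$ and $h=(s+\sqrt3\varphi)/2$, it becomes $\partial_t(s,h)=2\mathcal L(s,h)$, where

$$\mathcal L(s,h)=\big(s''-h''-2zs'-6zjs,\ \ s''-2zh'\big).$$

#### 1. Removing the neutral modes

The operator $\mathcal L$ has a factorization of Darboux type. Define

$$P=s'+js,\qquad R=h'-js.$$

The solutions of $P=R=0$ are spanned by $(0,1)$ and $(1-z)(1,-1)$, which are exactly the phase and translation modes. Substitution shows that $\mathcal L(s,h)=(G,H)$, with

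$$G=P'-R'-(2+4z)P,\qquad H=P'-jP-2zR. \tag{10}$$

Suppose that $\mathcal L(s,h)-\lambda(s,h)$ is a combination of the two neutral modes. Applying to this relation first the map $(s,h)\mapsto(P,R)$, and then $\mathcal L$, we get

$$\lambda P=G'+jG,\qquad \lambda R=H'-jG,\qquad \lambda(G,H)=\mathcal L(G,H).$$

In the quadratic expressions below, a product $uv$ of two unknowns means $\operatorname{Re}(u\bar v)$. Integration by parts gives

$$\begin{aligned}
-\operatorname{Re}\lambda\int\rho P^2&=\int\rho\,G\,[P'-(1+2z)P],\\
-\operatorname{Re}\lambda\int\rho R^2&=\int\rho\,[H(R'-zR)+jGR],\\
-\operatorname{Re}\lambda\int\rho(G^2+H^2)&=\int\rho\,\big[G'^2-2zG'H+(2z^2-1)(\tfrac12G^2+GH+H^2)+6zjG^2\big].
\end{aligned}$$

Add these identities with coefficients $36$, $24$ and $4$. Add also $0=\int\rho(\Phi'-z\Phi)$, where

$$\Phi=6(5+11z)P^2+12(1-z)PR+2(1+16z)R^2-12GR.$$

Eliminating $R'$ and $H$ by (10) and completing the square in $G'$, with no further integration by parts, yields

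$$-\operatorname{Re}\lambda\int\rho\,(36P^2+24R^2+4G^2+4H^2)=\int\rho\left[4\big(G'-zH-\tfrac32R\big)^2+X^*M(z)X\right]. \tag{11}$$

Here $X=(P',G,P,R)^T$, and $M$ is the symmetric matrix with entries

$$\begin{aligned}
M_{11}&=20+4z^2, & M_{22}&=10+24z+28z^2,\\
M_{33}&=86+82z+12z^2+8z^3+4z^4, & M_{44}&=23-2z-8z^2+16z^4,\\
M_{12}&=-2+4z^2, & M_{13}&=4+4z-4z^2-4z^3,\\
M_{14}&=8-8z-8z^3, & M_{23}&=2+8z-4z^2-4z^3,\\
M_{24}&=10+14z-8z^3, & M_{34}&=-10-20z-10z^2+8z^3+8z^4.
\end{aligned}$$

This matrix is positive definite on $[-1,1]$. To see it, use the Bernstein form

$$M(\pm u)=\sum_{n=0}^4u^n(1-u)^{4-n}M^{(\pm n)},\qquad 0\le u\le1.$$

An entry $\sum_l a_lz^l$ of $M$ gives the entry $\sum_{l\le n}\binom{4-l}{n-l}(\pm1)^la_l$ of $M^{(\pm n)}$. The table lists these nine integer matrices. Its last column gives the integer parts of the second, third and fourth pivots of Gaussian elimination. The first pivot is the entry 11.

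| $n$ | 11 | 22 | 33 | 44 | 12 | 13 | 14 | 23 | 24 | 34 | pivots |
|---|---|---|---|---|---|---|---|---|---|---|---|
| −4 | 24 | 14 | 12 | 33 | 2 | 0 | 24 | −6 | 4 | 0 | 13, 9, 8 |
| −3 | 88 | 24 | 114 | 82 | 0 | 0 | 64 | −20 | 6 | −8 | 24, 97, 33 |
| −2 | 124 | 16 | 282 | 136 | −8 | 8 | 72 | −16 | 18 | −10 | 15, 266, 60 |
| −1 | 80 | 16 | 262 | 94 | −8 | 12 | 40 | 0 | 26 | −20 | 15, 260, 11 |
| 0 | 20 | 10 | 86 | 23 | −2 | 4 | 8 | 2 | 10 | −10 | 9, 84, 5 |
| 1 | 80 | 64 | 426 | 90 | −8 | 20 | 24 | 16 | 54 | −60 | 63, 415, 16 |
| 2 | 124 | 160 | 774 | 124 | −8 | 32 | 24 | 32 | 102 | −130 | 159, 758, 19 |
| 3 | 88 | 168 | 622 | 70 | 0 | 16 | 0 | 20 | 74 | −112 | 168, 616, 13 |
| 4 | 24 | 62 | 192 | 29 | 2 | 0 | −8 | 2 | 16 | −24 | 61, 191, 18 |

All pivots are positive, so $M(z)>0$.

#### 2. The spectrum

The Fredholm borders come from the limiting systems $z\equiv\pm1$, with modes $e^{\zeta\xi}$ such that $\operatorname{Re}\zeta=\pm1/2$. The computation above used only $z'=1-z^2$ and $\rho'=-z\rho$, so it applies to these systems with $\rho=e^{\mp\xi}$. Every weighted quadratic expression is then constant, and (11) holds without the integral signs. Since $P=(\zeta+j)s$ and $R=\zeta h-js$ cannot both vanish, $\operatorname{Re}\lambda<0$.

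The spectrum in $\operatorname{Re}\lambda\ge0$ therefore consists of finitely many eigenvalues of finite multiplicity. Their generalized eigenfunctions, together with their derivatives, decay exponentially after weighting. This justifies the integrations by parts.

Suppose that the corresponding spectral subspace were larger than the span of the neutral modes. The operator induced on the quotient would have an eigenvector, to which (11) applies. This forces $P=R=0$, a contradiction.

The operators $L_f$ are uniformly sectorial, have a common domain, and depend continuously on the coefficients. The two neutral modes always persist. We conclude:

*There is $a_0>0$ such that, for all coefficients near $O$, the spectrum of $L_f$ in $\mathcal Y_{1/2}$ consists of a semisimple double eigenvalue $0$ and a set contained in $\operatorname{Re}\lambda<-a_0$.*

### C. Phase equation and the sink

In the variables $y=\epsilon x$ and $\tau=N\epsilon^4t/(\alpha\Gamma)$, the KS equation for the local wavenumber $kU$ reads

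$$U_\tau+UU_y+\mu U_{yy}+U_{yyyy}=0,\qquad U(\mp\infty)=\pm1. \tag{12}$$

The conditions at infinity, absent in [1], are imposed by the fronts. We need only the stationary and linearized forms of (12), which we now justify. Constants in the estimates of subsections 1 and 2 are uniform in the parameters.

For $\mu=0$ we use two published results.

- Kopell and Howard [14] proved that $U'''=(1-U^2)/2$ has a solution $U_0$ with $U_0(\mp\infty)=\pm1$.
- Engelberg [15] proved that solutions of $\varphi_\tau+U_0\varphi_y=-\varphi_{yyyy}$ decay exponentially in an exponentially weighted norm.

The second result implies that, for $\operatorname{Re}\Lambda\ge0$, the equation

$$\Lambda\varphi+U_0\varphi'+\varphi''''=0 \tag{13}$$

has no nonzero solution with $\cosh(y/4)\varphi$ bounded. The exponent of the weight is immaterial within the stabilizing range $(0,1/2)$. Indeed, $\max_{\operatorname{Re}\zeta=r}\operatorname{Re}(-\zeta-\zeta^4)=-r+8r^4$, so no root of $\Lambda+\zeta+\zeta^4=0$ has $0<\operatorname{Re}\zeta<1/2$. The mirror statement holds at $y=+\infty$.

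It follows that the first-order operator associated with (13), with weight $\cosh(y/4)$, is Fredholm for $\operatorname{Re}\Lambda\ge0$. Its index is zero, as one sees at large $\Lambda$. It is therefore invertible.

#### 1. Existence

Write $S=\exp(\sigma+i\int\kappa\,dx)$ and

$$E(\sigma)=F(e^{2\sigma})/D=k^2+(b+i\Gamma)\sigma+O(\sigma^2).$$

The stationary equations are

$$\sigma_{xx}+\sigma_x^2-\kappa^2+\operatorname{Re}E=0,\qquad \kappa_x+2\sigma_x\kappa+\operatorname{Im}E=0.$$

With $\kappa=kU(y)$ and $\sigma=\epsilon^4\Sigma(y)/(2\Gamma^2)$, they become

$$U'=-\Sigma+O(\epsilon^4),\qquad \Sigma''+\mu\Sigma=\tfrac12(U^2-1)+O(\epsilon^2).$$

The remainders are smooth functions of $(U,\Sigma,\Sigma')$, small in $C^1$ on bounded sets, and they vanish at $(\pm1,0,0)$.

At $\epsilon=\mu=0$ both equilibria are hyperbolic. The unstable manifold of $U=1$ and the stable manifold of $U=-1$ are two-dimensional, with exponents of real part $1/2$ and $-1/2$. They meet along $U_0$.

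This intersection is transverse. Otherwise $u'''+U_0u=0$ would have two independent exponentially decaying solutions. Some nonzero combination of them would have zero integral, and its decaying primitive would solve (13) with $\Lambda=0$.

The connection thus persists for small $\epsilon$ and $\mu$. It converges uniformly to $U_0$ as $(\epsilon,\mu)\to0$, and it approaches its limits at a rate at least $1/3$. This proves (8), which may also be differentiated.

#### 2. Stability

For $A=S(1+w)$, the eigenvalue problem is

$$\begin{aligned}
\lambda(s+\alpha\varphi)/N&=s_{xx}+2\sigma_xs_x-2\kappa\varphi_x+\operatorname{Re}E'(\sigma)\,s,\\
\lambda(\varphi-\alpha s)/N&=\varphi_{xx}+2\sigma_x\varphi_x+2\kappa s_x+\operatorname{Im}E'(\sigma)\,s.
\end{aligned} \tag{14}$$

We show that it has no spectrum in $\mathcal X$ with $\operatorname{Re}\lambda\ge0$.

*The range $|\lambda|\ge L\epsilon^4$, with $L$ large.* Let $\Delta_0$ be the determinant (5) with $K=b_I=0$, $\Gamma_I=\Gamma$ and $\zeta=iq$:

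$$N\Delta_0=\lambda^2+\lambda(2q^2+\alpha\Gamma)+Nq^4.$$

Taking the real part of $N\Delta_0/\lambda$ gives $N|\Delta_0|\ge|\lambda|(2q^2+\alpha\Gamma)$. Hence also $|\lambda^2+Nq^4|\le2N|\Delta_0|$. Together these imply

$$|\lambda|(1+q^2)+|\lambda|^2+q^4\le C|\Delta_0|. \tag{15}$$

System (14) is the constant-coefficient system of determinant $\Delta_0$, plus a remainder $r$ with

$$\|r\|_2\le C(\epsilon^3\|w_x\|_2+\epsilon^2\|s\|_2).$$

Cramer's rule in Fourier space and (15) give

$$\|s\|_2\le C(1+|\lambda|^{-1/2})\|r\|_2,\qquad \|w_x\|_2\le C(1+|\lambda|^{-3/4})\|r\|_2.$$

Thus $\|r\|_2\le C(\epsilon^2+L^{-1/2})\|r\|_2$. For $L$ large and $\epsilon$ small, this forces $r=0$ and then $w=0$.

For the limiting waves $I=1$, $K=\pm k$, take $|\operatorname{Re}\zeta|\le\epsilon$ and $q=\operatorname{Im}\zeta$. Equations (5) and (15) give

$$|\Delta-\Delta_0|\le C\epsilon(|q|+\epsilon)(|\lambda|+q^2+\epsilon^2)\le C(\epsilon+L^{-1/4})|\Delta_0|.$$

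So no Fredholm border meets this range. The range is connected and contains large positive $\lambda$, so it lies in the resolvent set. We now fix $L$.

*The range $|\lambda|\le L\epsilon^4$.* Put $\lambda=N\epsilon^4\Lambda/(\alpha\Gamma)$ and $s=\epsilon^2\hat s/\Gamma$. Then (14) becomes

$$\varphi''=-\hat s+O(\epsilon^2),\qquad \hat s''=\Lambda\varphi+U\varphi'-\mu\hat s+O(\epsilon^2).$$

The errors are linear in $(\varphi,\varphi',\hat s,\hat s')$ and uniform in $y$. As $(\epsilon,\mu)\to0$, the coefficient matrix converges uniformly to that of (13). Invertibility survives small bounded perturbations, uniformly over the compact set of $\Lambda$ concerned. This determines $\mu_0$.

The linearization $L_S$ about the sink generates an analytic semigroup. Hence, for some $a_1>0$ depending on the coefficients,

$$\|e^{tL_S}v\|\le Ce^{-a_1t}\|v\|. \tag{16}$$

The same argument shows that, for the wave $e^{ikx}$, the roots of (5) with $\operatorname{Re}\zeta=\nu$ satisfy $\operatorname{Re}\lambda<-a_1$.

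#### 3. A common weight for the sink and the fronts

A front climbs the weight $\cosh\nu x$ at the rate $c\nu$, so its perturbations must decay faster than this in $\mathcal Y_\nu$. Take $k_0$ and $a_1$ so small that

$$\operatorname{Re}F_0+N\nu^2<-a_1,\qquad c\nu+a_1<a_0.$$

Passing to the frame of the front replaces a growth rate $\lambda$ by $\lambda-c\zeta$. On the line $\operatorname{Re}\zeta=\nu$, both limiting symbols of $L_f$ then have spectrum in $\operatorname{Re}\lambda<-c\nu-a_1$. For the wave this was just proved. For the laminar state it follows from $\operatorname{Re}(D\zeta^2)\le N(\operatorname{Re}\zeta)^2$. By Section II B, the same bound holds on the line $\operatorname{Re}\zeta=1/2$.

The largest real part of the eigenvalues of a holomorphic matrix is subharmonic. Here it tends to $-\infty$ at both ends of the strip $\nu\le\operatorname{Re}\zeta\le1/2$. By the maximum principle, no spatial exponent lies in this strip when $\operatorname{Re}\lambda\ge-c\nu-a_1$.

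In that half-plane, $L_f$ therefore has the same spectrum and generalized eigenspaces in $\mathcal Y_\nu$ as in $\mathcal Y_{1/2}$. Consequently, in $\mathcal Y_\nu$,

$$e^{tL_f}v=\tau_1\,i\Theta+\tau_2\,\Theta'+O\big(e^{-(c\nu+a_1)t}\|v\|_{\mathcal Y_\nu}\big),\qquad |\tau_1|+|\tau_2|\le C\|v\|_{\mathcal Y_\nu}. \tag{17}$$

### D. Perturbations of the whole spot

Fix coefficients satisfying (7). Consider parameters $p$ with $|x_0|\le1$ and $\ell=\min(-x_-,x_+)$ large. We follow the solution over a time $T$, to be chosen. The symbol $o(1)$ refers to $\ell\to\infty$ at fixed $T$, uniformly in $p$.

**The approximate solution.** The functions

$$A_-=e^{i(\theta+\theta_-+k(x-x_0))}\Theta(x-x_-),\qquad A_+=e^{i(\theta+\theta_+-k(x-x_0))}\Theta(x_+-x)$$

are exact solutions when evaluated along $p(t)$. By (8),

$$\begin{aligned}
\Psi_p&=A_\pm\,[1+O(e^{-\epsilon|x|/3})] &&\text{for }\pm x\ge0,\\
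\Psi_p&=e^{i\theta}S(x-x_0)\,[1+O(e^{-\ell/2})] &&\text{for }|x|\le3\ell/4.
\end{aligned} \tag{18}$$

The same bounds hold for derivatives of the remainders in $x$ and $p$. Use the first line for $|x|\ge\ell/2$ and the second elsewhere. Since $\nu=\epsilon/4$, the function $\Psi_{p(t)}$ solves (2) up to an error of norm $O(e^{-\epsilon\ell/24})$.

Let $\mathcal U$ be the time-$T$ propagator of the equation linearized about $\Psi_{p(t)}$. The space $\mathcal X$ is a Banach algebra. For $A(0)=\Psi_p+v$ with $v$ small, Duhamel's formula therefore gives

$$A(T)=\Psi_{p(T)}+\mathcal Uv+O_T\big(\|v\|^2+e^{-\epsilon\ell/24}\big). \tag{19}$$

At intermediate times, $\|A(t)-\Psi_{p(t)}\|\le C_T(\|v\|+e^{-\epsilon\ell/24})$.

**Decoupling.** Split $v=v_-+v_0+v_+$ by a partition of unity, with $v_0$ supported in $|x|\le\ell/2+1$ and $v_\pm$ in $\pm x\ge\ell/2$.

For $t\le T$, the propagator of $D\partial_x^2$ plus a bounded potential has a kernel bounded by $C_Tt^{-1/2}e^{-(x-x')^2/Ct}$. Thus each evolved piece has norm $o(1)\|v\|$ at distances greater than $\ell/5$ from its initial support. By (18) and Duhamel's formula, we may evolve $v_0$ about the sink and $v_\pm$ about $A_\pm$, with a total error $o(1)\|v\|$.

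By (16), the central piece contributes at most $Ce^{-a_1T}\|v\|$. The left piece has initial $\mathcal Y_\nu$ norm at most $2e^{\nu x_-}\|v\|$. At time $T$ and on $x\le0$, converting back to the norm $\|\cdot\|$ costs a factor $e^{\nu(cT-x_-)}$. The remainder in (17) thus also contributes at most $Ce^{-a_1T}\|v\|$. The right piece is symmetric. Altogether,

$$\big\|\mathcal Uv-\mathbf 1_{x<0}\,n_--\mathbf 1_{x\geq0}\,n_+\big\|\le(Ce^{-a_1T}+o(1))\|v\|, \tag{20}$$

with $C$ independent of $T$. Here $n_\pm$ is a combination of the phase and translation modes of $A_\pm$, with coefficients $O(e^{-\nu|x_\pm|}\|v\|)$.

**Absorbing the neutral modes.** The fronts depend on $p$ through the four numbers $\theta-kx_0$, $x_-$, $\theta+kx_0$ and $x_+$. These are independent because $k\ne0$. Physically, a phase difference between the two waves merely displaces the sink.

There is therefore a unique increment $\tilde p$ whose first-order effect on $A_\pm$ is $n_\pm$, and $|\tilde p|\le Ce^{-\nu\ell}\|v\|$. The remainder in the first line of (18) changes by $O(|\tilde p|)$ in norm. On each half-line, the second-order change of the front has norm at most

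$$C_T\,e^{\nu|x_\pm|}\big(e^{-\nu|x_\pm|}\|v\|\big)^2.$$

Hence

$$\big\|\Psi_{p(T)+\tilde p}-\Psi_{p(T)}-\mathbf 1_{x<0}\,n_--\mathbf 1_{x\geq0}\,n_+\big\|=o(1)\|v\|. \tag{21}$$

**Iteration.** Choose $T$ so that $Ce^{-a_1T}\le1/4$ in (20). Then take $\ell_0$ large and $\eta$ small. Equations (19)–(21) give decompositions $A(nT)=\Psi_{p_n}+v^{(n)}$ with

$$\|v^{(n+1)}\|\le\tfrac12\|v^{(n)}\|+Ce^{-\epsilon\ell_n/24},\qquad |p_{n+1}-p_n(T)|\le C\|v^{(n)}\|.$$

By induction, $\ell_n\ge\ell_0+ncT/2$ and

$$\|v^{(n)}\|\le C(\eta+e^{-\epsilon\ell_0/24})e^{-anT}$$

for some $a>0$. The sum of the increments is small, so the condition $|x_0|\le1$ is preserved.

The increments decay geometrically, so there is a $p_*$ with $|p_n-p_*(nT)|\le Ce^{-anT}$. Since $p\mapsto\Psi_p$ is Lipschitz in the supremum norm, (9) follows. This completes the proof of the main result.

### E. Response to a small disturbance

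The instability of the interior remains observable. Assume (7) and $Nb+4k^2>0$, and let $A$ satisfy (9).

*There is $\eta_0>0$ such that, for every $\eta'>0$ and all sufficiently large $t_0$, some compactly supported disturbance of amplitude at most $\eta'$, added inside the spot at time $t_0$, later changes the modulus of the solution by at least $\eta_0$.*

By (6), the wave $e^{ikx}$ has an unstable mode of some wavenumber $q$. This mode has $s\neq0$, since $s=0$ would force $\lambda=-Nq^2$. The unstable manifold among $2\pi/q$-periodic perturbations therefore contains a solution $e^{ikx}(1+w)$ with $w\to0$ as $t\to-\infty$ and

$$2\eta_0\equiv\max_x\big||1+w(x,0)|-1\big|>0.$$

Choose $t_1$ with $\sup|w(\cdot,-t_1)|<\eta'$. At time $t_0$, add the perturbation $e^{ikx}w(x,-t_1)$, multiplied by the constant phase of the left wave and cut off outside a long interval centred at $-ct_0/2$.

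Suppose that the two moduli stayed within $\eta_0$ of each other up to time $t_0+t_1$. The disturbed solution would then be bounded, and the Gaussian bound of Section II D would apply to its difference from the periodic solution. For a long enough interval and large $t_0$, that difference is arbitrarily small over one period near the centre at time $t_0+t_1$. The disturbed modulus would there differ from $1$ by nearly $2\eta_0$, while $|A|$ is nearly $1$. This is a contradiction.

The hypothesis allows $-4k^2/N<b<0$. By (4), the uniform oscillation, whose intensity exceeds $1$, is then on the *stable* side of the Benjamin–Feir threshold.

## III. Conclusion and perspectives

The Benjamin–Feir threshold does not separate regular from turbulent spots. Near the point $O$, with $k>0$, regular spots attract open sets of initial data on both sides of it, and on both sides they can amplify arbitrarily weak disturbances. The phase equation of [1] remains the right local description, but it must be supplemented by the wavenumber that the fronts select. When the resulting transport is inward and $|b|<\mu_0(2\Gamma k)^{2/3}$, a spot in this basin has no lasting fluctuations unless they are supplied from outside.

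The result is local in the coefficients and in the data. We have not estimated $\Omega$, $k_0$ or $\mu_0$, and we do not exclude turbulent spots arising from other initial conditions. Equation (12) suggests that self-sustained phase turbulence should be sought at larger $\mu$, where the instability becomes absolute, or at $k\le0$, where the transport is no longer inward. We have not proved that it occurs there.
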